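\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{proof}{\noindent{\bf Proof}:}{\hfill$\Box$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\Aut}{\mathrm{Aut}}

\title{Locally $2$-arc-transitive bipartite graphs\\ with prescribed local structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gray and Truss constructed one countable locally $2$-arc-transitive bipartite graph from each suitable pair consisting of a linear order $\cZ$ and a bipartite graph $\Delta$, leaving open the cases in which $\cZ$ is dense. We show that for every such pair with $\cZ\neq\Z$ there are continuum many graphs having the same $\cZ$ and the same $\Delta$, and that their isomorphism problem is Borel complete. The same holds in both dense cases, with any prescribed ramification orders. The exception is necessary: if $\cZ=\Z$ and $\Delta$ is the incidence graph of $\mathrm{PG}(2,q)$ with $q\ge4$, there is exactly one such graph.
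\end{abstract}

\section{Introduction}

A graph is \emph{locally $2$-arc-transitive} if the stabilizer of each vertex is transitive on the paths of length $2$ starting there. Many countably infinite bipartite graphs with this property come from partial orders. One views the graph as a partial order $M$ with two levels, and studies the points which appear between the levels in its Dedekind--MacNeille completion. The points between the two ends of an edge form the \emph{interval} of $M$. In the cycle-free partial orders of Warren \cite{Warren} the interval is a chain.

Gray and Truss \cite{GT} went beyond the cycle-free case. They listed the infinite chains $1+\cZ+1$ which can be intervals. For each non-dense $\cZ$ in the list, and each suitable bipartite graph $\Delta$, they constructed a graph $M(\Delta,\cZ)$ whose completion has copies of $\Delta$ between consecutive levels. They proved it unique, subject to the requirement that all cycles lie inside these copies \cite[Theorem 3.16]{GT}, and obtained continuum many graphs by varying $\Delta$. The two dense cases, $\Q$ and $\Q_2$, were left open in \cite[Remark 3.19]{GT}, the stated difficulties being control of the ramification orders and uniqueness.

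The closest later work is Chen's thesis \cite{Chen}. It develops a covering theory for partial orders whose intervals are chains, and gives further examples in which $\Delta$ is replaced by a more complicated partial order. (We rely on its abstract for this description, and claim no priority for the bare existence of examples with cycles spanning many levels.) Our question is how many graphs there are when \emph{all} the local data are fixed. We measure this by Borel reducibility \cite{FS}. A class of countable structures is \emph{Borel complete} if isomorphism of countable graphs can be reduced to isomorphism in the class by a Borel map. This was proved for vertex-transitive graphs by Clemens \cite{Clemens}, and for vertex-transitive partial orders by Clemens, Coskey and Potter \cite{CCP}.

Section 2 contains the definitions and an outline of the method. Section 3 treats all $\cZ\ne\Z$ by a single construction, and Section 4 treats $\cZ=\Z$.

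Our main results are Theorems \ref{main} and \ref{rigid}. For the first, fix any $\cZ\neq\Z$ in the list. If $\cZ$ is not dense, fix any $\Delta$, and if it is dense, fix any ramification orders between $2$ and $\aleph_0$. Then the graphs with these data form a Borel complete class. Thus each graph $M(\Delta,\cZ)$ with $\cZ\neq\Z$ is one of $2^{\aleph_0}$ with the same local structure, and the dense cases are equally rich, even with both ramification orders equal to $2$. The second theorem shows that $\Z$ has to be excluded. If $\Delta$ is the incidence graph of $\mathrm{PG}(2,q)$ with $q\geq 4$, then $M(\Delta,\Z)$ is unique without any hypothesis on cycles. For some other finite $\Delta$ there are again $2^{\aleph_0}$ graphs with $\cZ=\Z$ (Theorem \ref{flexible}).

\section{Basic definitions and outline of the method}

\subsection{Definitions and background}

A bipartite graph $M$ with lower part $X$ and upper part $Y$ is ordered by putting $x<y$ when $x\in X$ and $y\in Y$ are adjacent. Automorphisms are required to preserve the parts. Our locally $2$-arc-transitive graphs are connected and have all valencies at least $2$. For these, the condition says that $\Aut(M)$ is transitive on the $2$-arcs with middle vertex in $X$, and on those with middle vertex in $Y$. In the language of partial orders this is \emph{$3$-$CS$-homogeneity}.

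Let $M^D$ be the Dedekind--MacNeille completion. An \emph{upward ramification point} is the infimum in $M^D$ of two distinct members of $Y$ having a common neighbour, and \emph{downward} ramification points are defined dually. We write $M^+$ for $M$ together with its ramification points. We shall use the following standard fact \cite[Chapter 7]{DP}. If $M\subseteq P$, and each point of $P$ is both the infimum of the members of $M$ above it and the supremum of those below it, then $P$ embeds in $M^D$ over $M$, preserving all existing infima and suprema.

Suppose that $M$ is countable and locally $2$-arc-transitive, and that the intervals $[x,y]$ of $M^+$, for $x<y$ in $M$, are infinite chains. By \cite[Lemma 3.9]{GT} they have order-type $1+\cZ+1$, where $\cZ$ is one of
\[
\Z^\alpha,\quad \Q.\Z^\alpha\quad(1\le\alpha<\omega_1),\qquad \Q.2,\qquad \Q,\qquad \Q_2. \tag{$*$}
\]
Here $\Q.L$ means $\Q$ copies of $L$. In $\Q.2$ the lower point of each pair ramifies upwards only, and the upper point downwards only. The chain $\Q_2$ is $\Q$ partitioned into two dense sets, one ramifying in each direction. In the other cases all points of $\cZ$ ramify both ways.

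The \emph{upward ramification order} of $a$ is the number of classes of points above $a$, where $b$ and $c$ are equivalent if $a<d\le b,c$ for some $d$. The downward order is dual. Write $a\prec b$ if $a<b$ with no point between. These \emph{consecutive pairs} are the arcs of a digraph $D(M)$ on $M^+\setminus M$. Sharing a lower point, or sharing an upper point, generates an equivalence relation on the arcs. We call the digraphs formed by its classes \emph{blocks}; they are the reachability digraphs of \cite{CPW}.

\begin{definition}\rm
A \emph{local type} is one of the following.

(i) A pair $(\cZ,\Delta)$, where $\cZ$ is in $(*)$ but is not $\Q$ or $\Q_2$, and $\Delta$ is a finite or countable connected locally $2$-arc-transitive bipartite graph with all valencies at least $2$ and no $4$-cycle. (The last condition says that $\Delta$ is Dedekind--MacNeille complete.)

(ii) A triple $(\cZ,m,n)$, where $\cZ$ is $\Q$ or $\Q_2$ and $2\le m,n\le\aleph_0$.

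A \emph{graph of this type} is a countable connected locally $2$-arc-transitive bipartite graph with interval $1+\cZ+1$ such that, in case (i), every block is isomorphic to $\Delta$, and in case (ii), upward and downward ramification points have orders $m$ and $n$ respectively.
\end{definition}

We restate the two results of Gray and Truss which we need. Both are used only in Section 4.

\begin{theorem}[{\cite[Theorem 3.16]{GT}}]\label{GT16}
For each local type $(\cZ,\Delta)$ there is, up to isomorphism, exactly one graph $M=M(\Delta,\cZ)$ of this type for which every cycle of $M^+\setminus M$ lies in a block.
\end{theorem}

We apply this with $\cZ=\Z$ and $\Delta$ finite, where `cycle' means a cycle of the graph underlying $D(M)$. The original statement uses axioms (P1)--(P8), of which (P2) and (P3) are the condition on cycles. The others hold in $M^+$ for any graph of this type. Indeed (P1) and (P4)--(P7) follow from the definitions. Axiom (P8) says that only one member of $Y$ is above a chain $(x,y)$, and dually. This holds because the infimum of two such members would be a greatest point of a chain of type $\Z$.

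A \emph{$Y$-configuration} in a digraph consists of a vertex with two infinite directed paths leaving it and one entering it, otherwise disjoint, or the reverse of this.

\begin{theorem}[{\cite[Theorem 3.15]{GT} and its proof}]\label{GT15}
Let $D$ be a countable connected highly arc-transitive digraph with in- and out-valencies at least $2$. Suppose that the descendants of each vertex induce a tree, as do its ancestors, that any non-empty intersection of the descendant sets of two vertices is the descendant set of a vertex, and that $\Aut(D)$ is transitive on the $Y$-configurations of each kind. Then $D\cong D(M)$ for a countable connected locally $2$-arc-transitive bipartite graph $M$ with interval $1+\Z+1$.
\end{theorem}

\subsection{Outline of the method}

We approximate $M^+$ by finite objects called networks, and take a Fra\"{\i}ss\'e limit. As in Hrushovski's constructions \cite{Hrushovski}, we amalgamate only over `strong' substructures. The main difficulty is that two extensions may leave a point in the same direction, so that amalgamating them freely would increase the ramification order. We therefore let them run together for a while before separating them. If $\cZ\neq\Z$, the size of a cycle can be measured in a way which this operation does not reduce. We then label the smallest cycles by the vertices of a graph $\Gamma$, and use slightly larger cycles to record which labels are equal and which are adjacent.

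\section{Completions whose intervals are not $1+\Z+1$}

Throughout this section we fix a local type with $\cZ\neq\Z$.

\subsection{Networks}

We first define a chain $J$ of \emph{levels}, and a bipartite graph $\Delta_j$ for each $j\in J$. If $\cZ$ is not dense, $J$ is the chain of its consecutive pairs and $\Delta_j=\Delta$. Thus $J\cong\Q$ if $\cZ=\Q.2$, and $J\cong\cZ$ otherwise. If $\cZ$ is dense, then $J=\cZ$ and $\Delta_j$ is complete bipartite. It has $m$ upper vertices if $j$ ramifies upwards and one otherwise, and $n$ lower vertices if $j$ ramifies downwards and one otherwise.

Call $j$ \emph{upward} if the lower vertices of $\Delta_j$ have valency at least $2$, and \emph{downward} if the upper ones do. Every $\Delta_j$ is connected and has at least three vertices. Fix a countable group $H_j\le\Aut(\Delta_j)$, depending only on $\Delta_j$, which is transitive on the edges and on the $2$-arcs of each kind. Let $\Aut(J)$ be the group of order-automorphisms $\tau$ with $\Delta_{\tau j}=\Delta_j$ for all $j$. Inspection of $(*)$ gives the following.

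\begin{itemize}
\item[(J1)] $\Aut(J)$ is transitive on the upward levels, and on the downward levels.
\item[(J2)] Either the upward and the downward levels are both dense in $J$, or $J$ is \emph{discrete}, meaning that each level has an immediate successor and predecessor. In the latter case each level is both upward and downward.
\item[(J3)] Any finite subset of $J$ has an upward level infinitely far below it, and a downward level infinitely far above it.
\end{itemize}
It is (J3) which fails for $\Z$.

A \emph{network} consists of finitely many \emph{nodes} and \emph{wires}. Each node $v$ has a level in $J\cup\{-\infty,+\infty\}$. If its level is $j\in J$, then $v$ is \emph{inner}, and it carries its own copy $\Delta_v$ of $\Delta_j$, whose lower and upper vertices are the lower and upper \emph{ports} of $v$. The other nodes are \emph{terminals}. A terminal has a single port, which is upper at level $-\infty$ and lower at level $+\infty$. A wire joins an upper port of one node to a lower port of a node of higher level. Each port is on at most one wire, and is \emph{free} if it is on none. The port of a terminal is never free.

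\emph{Paths} and \emph{cycles} are taken in the multigraph of nodes and wires, and have no repeated nodes. A path or cycle passing through $v$ uses two of its ports. It is \emph{straight} at $v$ if they are adjacent in $\Delta_v$, and otherwise it \emph{turns} at $v$. Cutting it at its turns divides it into straight paths, called its \emph{sides}. Levels are strictly monotonic along a straight path.

A wire is \emph{long} if infinitely many levels lie between its ends, and \emph{short} otherwise. A side is long if it contains a long wire. The \emph{weight} $\|p\|$ of a path or cycle $p$ is the number of its long sides. When $J$ is dense, this is simply the number of sides.

\begin{lemma}\label{weight}
(i) A subpath of a path $p$ has weight at most $\|p\|$.

(ii) A path or cycle formed by concatenating $p_1,\dots,p_r$ has weight at most $\sum\|p_i\|$.

(iii) A path or cycle containing paths $p_1,\dots,p_r$, no two of which share a wire, has weight at least $\sum(\|p_i\|-1)$.

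(iv) If $p\ne p'$ are paths with the same end nodes, there is a cycle of weight at most $\|p\|+\|p'\|$.
\end{lemma}
\begin{proof}
Parts (i) and (ii) are immediate. For (iii), orient the whole path or cycle. Each long side of $p_i$ except the first begins at a turn internal to $p_i$. A long side of the whole begins at that turn, and these turns are all distinct. For (iv), some subpath of $p$ and some subpath of $p'$ together form a cycle.
\end{proof}

To \emph{subdivide} a wire is to replace it by a straight path of two wires through a new node at an intermediate level. This changes no weights, and the new node has a free port. By (J2), a long wire between inner nodes can be subdivided so that a prescribed one of its two parts is long.

\begin{lemma}\label{zigzag}
For any $k\ge2$, free ports of two distinct nodes can be joined by a path of weight $k$ or $k+1$ whose wires and internal nodes are all new.
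\end{lemma}
\begin{proof}
Apply (J3) to the levels of the two nodes, and let the new nodes alternate between the two levels obtained, using two upper ports at each low node and two lower ports at each high node. Every wire is long, and every new node is a turn. The number of wires can be any even number $\ge2$ if the given ports are both upper or both lower, and any odd number $\ge 3$ otherwise.
\end{proof}

We call such a path a \emph{zigzag}.

\subsection{Amalgamation}

An \emph{embedding} $f:A\to B$ of networks is given by the following data:
\begin{itemize}
\item a level-preserving injection on nodes;
\item for each inner node $v$, of level $j$ say, an isomorphism $\Delta_v\to\Delta_{fv}$ given by a member of $H_j$;
\item for each wire of $A$, a straight path of $B$ joining the images of its ports, where no internal node of such a path is the image of a node or lies on another such path.
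\end{itemize}
The image is thus a subnetwork of $B$ which is a copy of a subdivision of $A$.

Put $g=60$. If $A$ is a subnetwork of $B$, a \emph{detour} of $A$ is a path of $B$ between distinct nodes of $A$ which has no wire or internal node in $A$. We say that $A$ is \emph{strong} in $B$ if all its detours have weight at least $g-2$, and an embedding is strong if its image is. Strong embeddings are closed under composition. For subdivision preserves weights, and if $A\subseteq B\subseteq C$, then a detour of $A$ in $C$ either lies in $B$ or contains a detour of $B$.

A \emph{ring} is a cycle of weight exactly $g$. Two cycles \emph{overlap} if they have a common subpath of weight at least $5$. In particular a ring overlaps itself.

\begin{definition}\rm
Let $\Gamma$ be a graph with vertex set $\mathbb N$. The class $\cK(\Gamma)$ consists of the networks in which each ring is labelled by a vertex of $\Gamma$, and which satisfy the following.
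\begin{itemize}
\item[(N1)] Every cycle has weight at least $g$.
\item[(N2)] Two rings which overlap the same cycle of weight at most $72$ have equal labels.
\item[(N3)] Two rings which overlap the same cycle of weight at most $80$ have equal or adjacent labels.
\end{itemize}
Embeddings between members of $\cK(\Gamma)$ are required to preserve labels.
\end{definition}

\begin{lemma}\label{amalg}
For any strong embeddings $f_i:A\to B_i$ $(i=1,2)$ in $\cK(\Gamma)$, there are $C\in\cK(\Gamma)$ and strong embeddings $h_i:B_i\to C$ with $h_1f_1=h_2f_2$.
\end{lemma}
\begin{proof}
We may subdivide $B_1$ and $B_2$ at will. Do this so that the two images of each wire of $A$ have nodes at the same levels, and subdivide $A$ at these levels too. Since each $H_j$ is edge-transitive, we may now regard $A$ as a common strong subnetwork of $B_1$ and $B_2$.

A \emph{clash} is a port which is free in $A$, but lies on a wire $e_1$ of $B_1$ and on a wire $e_2$ of $B_2$. We remove the clashes by enlarging $A$. Suppose there is one at an upper port of $v$; lower ports are treated dually.

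\medskip\noindent{\bf Case 1}: $e_1$ and $e_2$ are both long.

By (J2) there is an upward level $j$ above that of $v$, and infinitely far below the upper ends of both wires. Subdivide $e_i$ by a node $u_i$ of level $j$. Add to $A$ a node $u$ of level $j$, and a wire $e$ from the clashing port to a lower port $s$ of $u$. Choose distinct neighbours $t_1,t_2$ of $s$ in $\Delta_u$. By edge-transitivity we can identify $u$ with $u_i$ so that $e$ is the lower part of $e_i$, and the upper part of $e_i$ leaves from $t_i$. There is now one clash fewer, and the short wires outside $A$ are unchanged.

\medskip\noindent{\bf Case 2}: at least one of $e_1,e_2$ is short.

Then $J$ is discrete. Let $j$ be the successor of the level of $v$. After subdividing if necessary, we may suppose that each $e_i$ ends at a node $u_i$ of level $j$. This node is not in $A$, as otherwise $e_i$ would be a detour of weight $0$. Add a node $u$ and a wire $e$ to $A$, and identify them with $u_i$ and $e_i$, using the transitivity of $H_j$ on lower ports. New clashes may appear at $u$. However, the total length of the short wires of $B_1$ and $B_2$ outside $A$ has decreased, where length is measured in steps of $J$.

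\medskip
In both cases the enlarged network is still strong in $B_i$. We need only consider a detour $p$ starting at $u$. If it ends at $v$, then $ep$ is a cycle, so $\|p\|\ge g-1$. Otherwise $ep$ is a detour of the old $A$, and $\|p\|=\|ep\|$. This equality holds in Case 2 because $e$ is short, and in Case 1 because $p$ begins with the upper part of $e_i$, which is long and continues $e$ straight on.

Each step decreases, in the lexicographic order, the pair consisting of the total length just mentioned and the number of clashes. So after finitely many steps there are no clashes. The enlargements add no cycles to $A$, so $B_1$ and $B_2$ still agree on the labels of its rings.

Let $C$ be the union of $B_1$ and $B_2$, disjoint except for $A$. It is a network, as there are no clashes. A detour of $B_1$ in $C$ is a detour of $A$ in $B_2$, so $B_1$ is strong in $C$, and similarly for $B_2$. A cycle lying in neither $B_i$ contains a detour of $A$ in each of them, so by Lemma \ref{weight}(iii) its weight is at least $2g-6=114$. Hence (N1) holds, and every ring of $C$ already has a well-defined label.

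Finally, a cycle $c$ of weight at most $80$ lies in some $B_i$. A ring overlapping $c$ lies in the same $B_i$. Otherwise it would contain both a path of weight at least $5$ in $B_i$ and a detour of $B_i$, and so have weight at least $4+(g-3)>g$. Thus (N2) and (N3) are inherited from $B_1$ and $B_2$.
\end{proof}

A sequence $\emptyset=A_0\to A_1\to\cdots$ of strong embeddings in $\cK(\Gamma)$ is \emph{generic} if for every $i$ and every strong $f:A_i\to B$ in $\cK(\Gamma)$, there are $k\geq i$ and a strong $h:B\to A_k$ such that $hf$ is the given map $A_i\to A_k$. We then say that the extension $B$ is \emph{realized}. The \emph{limit} $N$ has as its nodes, ports, paths and cycles those of the $A_i$, each identified with its later images. Straightness, weights and labels are well defined in $N$. The next lemma is the usual Fra\"{\i}ss\'e argument; see \cite{Kubis} for its general form.

\begin{lemma}\label{generic}
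Generic sequences exist. If a member of $\cK(\Gamma)$ is strongly embedded in a term of each of two generic sequences, then some isomorphism between their limits carries the one embedding to the other.
\end{lemma}
\begin{proof}
Taking nodes to be natural numbers, there are only countably many labelled networks and embeddings. At stage $k$ we take one strong embedding $A_i\to B$ with $i\le k$, and amalgamate it with $A_i\to A_k$ to obtain $A_{k+1}$. Dovetailing ensures that each is eventually treated.

Now let $A$ be strongly embedded in $A_i$ and in $A'_{i'}$. By amalgamation and genericity there is a strong embedding $A_i\to A'_k$ over $A$. Applying genericity in the two sequences alternately gives $A_i\to A'_k\to A_l\to\cdots$, with indices tending to infinity, in which the composite of any two successive maps is a map of one of the sequences. These induce the required isomorphism.
\end{proof}

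\subsection{The bipartite graph of a generic sequence}

Let $N$ be the limit of a generic sequence. A \emph{line} is a straight path between two terminals. Let $X$ and $Y$ be the sets of terminals of levels $-\infty$ and $+\infty$, and let $M=M_\Gamma$ be the bipartite graph on $X\cup Y$ whose edges are the pairs joined by a line. By Lemma \ref{generic}, applied to the empty network, its isomorphism type does not depend on the sequence.

\begin{lemma}\label{limit}
(i) Two nodes of $N$ are joined by at most one path of weight at most $2$.

(ii) Every line has one node at each level.

(iii) Every straight path is part of a line. For each inner node $v$, every edge of $\Delta_v$ is used by some line.

(iv) $M$ is connected.
\end{lemma}
\begin{proof}
Part (i) follows from (N1) and Lemma \ref{weight}(iv). Part (ii) holds because all subdivisions are realized.

For (iii), work in some $A_i$, and continue straight on in both directions. In each direction we reach either a terminal or a free port. Attaching a new terminal to a free port creates no cycle and no detour, so this extension is realized.

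For (iv), we first show that any two nodes are joined by a path. Each component of $A_i$ has a free port, after a subdivision if necessary: subdivide a long wire if there is one, and otherwise take an upper port of a highest node. Joining two components by a zigzag of weight at least $g$ gives a strong extension with no new cycles, which is therefore realized.

If two lines share a port, the lower part of either and the upper part of the other form a line, so they belong to the same component of $M$. By (iii) and the connectedness of $\Delta_v$, the same is true of any two lines through a node $v$. The ends of any wire lie on a common line, and (iv) follows.
\end{proof}

\begin{prop}\label{trans}
$M$ is locally $2$-arc-transitive.
\end{prop}
\begin{proof}
Let $(y,x,y')$ be a $2$-arc with $x\in X$, and let $v$ be the last node common to the lines $xy$ and $xy'$. By Lemma \ref{limit}(i) they coincide as far as $v$. They enter $v$ by the same port and leave by different ones, so $v$ has an upward level $j$.

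Let $F_j$ be the network with one inner node, of level $j$, and with three terminals wired to a fixed $2$-arc of $\Delta_j$ whose middle vertex is lower. As $H_j$ is transitive on such $2$-arcs, there is an embedding of $F_j$ in some $A_i$ taking its terminals to $y,x,y'$ in order. Any two nodes of the image are joined within the image by a path of weight at most $2$. Hence by (N1) every detour has weight at least $g-2$, and the embedding is strong.

Suppose that a second such $2$-arc gives the level $j'$. By (J1) choose $\tau\in\Aut(J)$ with $\tau j=j'$. Applying $\tau$ to the levels of all nodes turns our sequence into another generic sequence with the same graph $M$, in which the first $2$-arc comes from a strong embedding of $F_{j'}$. Lemma \ref{generic} now gives an automorphism of $M$ taking the first $2$-arc to the second. The $2$-arcs with middle vertex in $Y$ are treated dually.
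\end{proof}

\begin{prop}\label{type}
$M$ has the given local type.
\end{prop}
\begin{proof}
We define a set $P$ of \emph{points}. If $\cZ$ is dense, these are the nodes of $N$. Otherwise they are the terminals and the ports of inner nodes, where two ports joined by a wire between consecutive levels count as one point. By Lemma \ref{limit}, every point is on a line, and the points of each line have order-type $1+\cZ+1$.

Two lines through a point can be spliced there to give a line. When $\cZ$ is dense, this is because $\Delta_v$ is complete bipartite. We therefore obtain a partial order on $P$, extending that of $M$, by putting $a< b$ if some line passes through $a$ and then $b$. By splicing and Lemma \ref{limit}(i), for $x<y$ in $M$ the interval $[x,y]$ consists exactly of the points of the line $xy$. We show that $P=M^+$.

Let $y\neq y'$ in $Y$ have a common lower bound $c\in P$, and take $x\in X$ with $x\le c$. The lines $xy$ and $xy'$ both pass through $c$. They part at a node $v$, entering by a port $s$ and leaving by ports $t\ne t'$. The path from $y$ through $v$ to $y'$ has weight $2$, so by Lemma \ref{limit}(i), $v$, $t$ and $t'$ do not depend on $c$ or $x$. If $\cZ$ is not dense then neither does $s$, because $\Delta$ has no $4$-cycle. So the last common point of the two lines, which is $v$ or $s$, does not depend on $c$, and it is $\ge c$. It is therefore $y\wedge y'$. By Lemma \ref{limit}(iii), the points of this form are exactly the nodes of upward level if $\cZ$ is dense, and the lower ports of inner nodes otherwise. Dual statements hold for suprema of pairs in $X$. In particular every point of $P\setminus M$ is such an infimum or supremum.

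Next, each $b\in P$ is the infimum of the members of $M$ above it. This is clear if $b\in M$ or $b=y\wedge y'$. Otherwise $\cZ$ is $\Q.2$ or $\Q_2$. Take a line $L$ through $b$, starting at $x_0$ say, and let $E$ be the set of points of $L$ above $b$ which have the form $y\wedge y'$. Then $b$ is the infimum of $E$ in $L$. Let $a$ be below every member of $Y$ above $b$, so that $a$ is a lower bound of $E$. If $a\in L$ then $a\le b$. If not, splicing gives a line through $a$ with the same upper end as $L$, starting at some $x\neq x_0$. The first point it shares with $L$ is $x\vee x_0$, which is above $a$ and is a lower bound of $E$. So again $a\le b$. The dual statement also holds, and the fact quoted in Section 2.1 gives $P=M^+$.

If $\cZ$ is dense, the classes which define the upward ramification order at $v$ correspond to the upper ports of $v$, and dually. So the orders are $m$ and $n$. If $\cZ$ is not dense, the consecutive pairs of $P$ are the edges of the graphs $\Delta_v$. A point is a lower port of at most one node and an upper port of at most one node, so the blocks are precisely the $\Delta_v$.
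\end{proof}

\subsection{Recovering $\Gamma$}

Let $\approx$ be the equivalence relation on the rings of $N$ generated by the pairs which overlap a common cycle of weight at most $72$. Form a graph $\Gamma(N)$ on the $\approx$-classes by joining two distinct classes if they contain rings which overlap a common cycle of weight at most $80$. This definition makes no use of the labels.

\begin{lemma}\label{recover}
$\Gamma(N)\cong\Gamma$.
\end{lemma}
\begin{proof}
By (N2) each class has a single label. We show that this gives an isomorphism.

By a \emph{crown} we mean a cycle of $60$ long wires, numbered $1,\dots,60$, whose nodes alternate between two levels as in Lemma \ref{zigzag}. With any label, a crown belongs to $\cK(\Gamma)$, and is realized as an extension of the empty network. So every vertex of $\Gamma$ occurs as a label.

In any ring we can make a \emph{marked arc} as follows. Take five successive long sides, and subdivide a long wire in the first and a long wire in the fifth, so that the parts facing the other three sides are long. This gives a path of weight $5$ whose ends are new nodes, and so have free ports.

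\medskip
We show next that distinct rings $c,c'$ with the same label are $\approx$-equivalent. Take $A_i$ containing both, make marked arcs $\alpha$ in $c$ and $\alpha'$ in $c'$, and call the resulting subdivision $A$. Take a disjoint crown $d$ with the same label, with marked arcs $\beta$ from wire $1$ to wire $5$, and $\beta'$ from wire $31$ to wire $35$. Join the two ends of $\alpha$ to the two ends of $\beta$, and the two ends of $\alpha'$ to those of $\beta'$, using four zigzags of weight $30$ or $31$. Call the result $B$. Let $e$ be the cycle formed by $\alpha$, $\beta$ and their two zigzags, and define $e'$ similarly. By Lemma \ref{weight} their weights lie between $66$ and $72$. Any detour of $A$ contains two zigzags, so has weight at least $58$. Thus $A$ is strong in $B$.

Consider a cycle of $B$ of weight at most $80$ which is not $d$ and does not lie in $A$. It uses two or four of the zigzags, and four would give weight at least $116$. So it consists of two zigzags, a path $r$ in $d$ and a path $r'$ in $A$, and by Lemma \ref{weight}(iii),
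\[
56+\|r\|+\|r'\|\le 80 .
\]
Apart from $\beta$ and $\beta'$, every path in $d$ between two of the four attaching nodes contains wires $6,\dots,30$ or wires $36,\dots,60$, and so has weight at least $25$. Hence we may suppose that $r=\beta$. Then $r'$ has the same ends as $\alpha$, and weight at most $19$. By Lemma \ref{weight}(iv) and (N1) in $A$, we have $r'=\alpha$.

So the only new cycles of weight at most $80$ are $d$, $e$ and $e'$. It follows that (N1) holds, and that $d$ is the only new ring. No cycle of $A$ overlaps $d$. A ring of $A$ which overlaps $e$ or $e'$ overlaps $c$ or $c'$, so by (N2) in $A$ it has the same label as $d$. Hence $B\in\cK(\Gamma)$. This extension is realized, and gives $c\approx d\approx c'$ in $N$.

\medskip
The classes now correspond bijectively to the vertices of $\Gamma$, and by (N3) adjacent classes have adjacent labels. Conversely, take two disjoint crowns with adjacent labels, make a marked arc in each, and join the ends of one arc to those of the other by two zigzags of weight $34$ or $35$. Every cycle other than the two crowns has weight at least $33+33+4+4=74$, and the cycle through the marked arcs has weight at most $80$. So this network lies in $\cK(\Gamma)$. It is realized, and hence the two classes are adjacent.
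\end{proof}

\begin{theorem}\label{main}
For every local type with $\cZ\neq\Z$ there is a Borel map $\Gamma\mapsto M_\Gamma$, from graphs on $\mathbb N$ to countable connected locally $2$-arc-transitive bipartite graphs of this type, such that
\[
M_\Gamma\cong M_{\Gamma'}\iff\Gamma\cong\Gamma'.
\]
Thus the graphs of this type form a Borel complete class, and $2^{\aleph_0}$ of them are pairwise non-isomorphic.
\end{theorem}
\begin{proof}
By Lemma \ref{limit} and Propositions \ref{trans} and \ref{type}, $M_\Gamma$ is a graph of the given type. An isomorphism $\Gamma\to\Gamma'$, applied to labels, turns a generic sequence for $\cK(\Gamma)$ into one for $\cK(\Gamma')$. So $M_\Gamma\cong M_{\Gamma'}$.

For the converse, by Lemma \ref{recover} it suffices to recover $\Gamma(N)$ from $M$. The proof of Proposition \ref{type} identifies the inner nodes with the points of $M^+\setminus M$ if $\cZ$ is dense, and with the blocks otherwise. The nodes on the line $xy$, and their order, can be read off from the interval $[x,y]$. Straight paths are the segments of lines, and are determined by their end nodes. Such a segment contains a long wire just when it has infinitely many nodes in $N$. Paths and cycles are the finite concatenations of segments (at least three, for a cycle) with no repeated node. A concatenation of two segments is straight just when it is again a segment. So $M$ determines the paths, the cycles, their weights and the overlap relation, and hence $\Gamma(N)$. This description is self-dual, so the conclusion also holds for graph isomorphisms which interchange the two parts.

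Finally, the labelled networks with nodes in $\mathbb N$, and their embeddings, form a countable set independent of $\Gamma$. Whether one of them lies in $\cK(\Gamma)$ depends on only finitely many adjacencies of $\Gamma$. If we always make the first available choice in a fixed enumeration, the sequence of Lemma \ref{generic} is a Borel function of $\Gamma$. So is $M_\Gamma$, with its vertices numbered in order of appearance.
\end{proof}

\begin{remark}\rm
In \cite[Remark 3.19]{GT} it is proposed to embed `extended' copies of $\Delta$ in the dense cases, each edge being replaced by a dense interval. For finite $\Delta$ this can be done without increasing the ramification orders. Drop the labels and conditions (N2) and (N3), and take $g=6$. The proofs of \ref{amalg}--\ref{type} still apply, since they then need only $2g-6\ge g$ and $g>4$. We obtain a graph of type $(\cZ,m,n)$, determined up to isomorphism by genericity.

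Let $\Delta$ be any finite bipartite graph with no $4$-cycle, whose lower and upper vertices have valencies at most $m$ and $n$. Put its lower vertices at any upward level and its upper vertices at any higher downward level, and use its edges as wires. This network satisfies (N1), so it is realized. Hence the one completion contains extended copies of all such $\Delta$, between all such pairs of levels.
\end{remark}

\section{The interval $1+\Z+1$, further examples, and conclusions}

\subsection{A uniqueness result}

We now show that Theorem \ref{main} is false for $\cZ=\Z$. The idea of following a simple composition factor through successive stabilizers comes from Burger and Mozes \cite{BM}.

Let $q=p^f\ge4$ with $p$ prime, and let $S$ be the simple group $\mathrm{PSL}_2(q)$. We use the theorem of Ostrom and Wagner \cite{OW} that a collineation group of $\mathrm{PG}(2,q)$ which is $2$-transitive on points contains $\mathrm{PSL}_3(q)$, and the following standard facts.
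\begin{itemize}
\item[(F1)] If $S\le L\le\mathrm{P\Gamma L}_2(q)$, then $L/S$ is soluble, and every non-trivial normal subgroup of $L$ contains $S$.
\item[(F2)] In the action of $\mathrm{P\Gamma L}_3(q)$ on the incidence graph, the stabilizer of an edge is soluble. The stabilizer of a vertex has just one non-abelian composition factor, namely $S$.
\end{itemize}

\begin{lemma}\label{product}
Let a group $L$ act on two projective lines $\Omega,\Omega'$ over $\mathbb F_q$, inducing on each a group between $S$ and $\mathrm{P\Gamma L}_2(q)$. If $L$ is transitive on $\Omega\times\Omega'$, then the group induced on $\Omega\times\Omega'$ contains $S\times S$.
\end{lemma}
\begin{proof}
The order $fq(q^2-1)$ of $\mathrm{P\Gamma L}_2(q)$ is not divisible by $(q+1)^2$, since $fq(q-1)\equiv 2f\pmod{q+1}$ and $0<2f<q+1$. So the group induced on the product is faithful on neither factor. Apply (F1) to the two kernels.
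\end{proof}

\begin{theorem}\label{rigid}
Let $\Delta$ be the incidence graph of $\mathrm{PG}(2,q)$, where $q\ge4$. Then every graph of local type $(\Z,\Delta)$ is isomorphic to $M(\Delta,\Z)$.
\end{theorem}
\begin{proof}
Let $M$ be such a graph, and let $G=\Aut(M)$ act on $D=D(M)$. By Theorem \ref{GT16} it suffices to show that every cycle of $D$ lies in a block.

A \emph{fork} is a pair of chains $a\prec w\prec z$ and $a\prec w'\prec z'$ in $D$ with $w\neq w'$. Choose $x\in X$ below $a$, and $y,y'\in Y$ above $z,z'$ respectively. As intervals are chains, $y\ne y'$ and $y\wedge y'=a$. So the fork is determined by the $2$-arc $(y,x,y')$. Hence $G$ is transitive on forks, and in particular on chains $a\prec w\prec z$. It is similarly transitive on inverted forks.

Any two vertices in the same part of a block $C$ have a unique common neighbour in $C$. So the stabilizer of $C$ is $2$-transitive on each part, and induces a group containing $\mathrm{PSL}_3(q)$. Each vertex $w$ lies in exactly two blocks, as a lower vertex of one and an upper vertex of the other, and $G_w$ preserves both. Let $\Omega(C,w)$ be the set of neighbours of $w$ in $C$. On this set $G_w$ induces a group between $S$ and $\mathrm{P\Gamma L}_2(q)$. Call a subgroup of $G_w$ \emph{large} on the set if the group it induces contains $S$. Write $K(C)$ for the pointwise stabilizer of $C$. When $C$ is understood, write $\Omega_w$ for the set of neighbours of $w\in C$ in its other block.

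\medskip\noindent{\bf Claim 1}: If $w\ne w'$ lie in the same part of $C$, then $K(C)$ induces a group containing $S\times S$ on $\Omega_w\times\Omega_{w'}$.

The group $G_w$ is transitive on $\Omega(C,w)\times\Omega_w$. By Lemma \ref{product}, its kernel on $\Omega(C,w)$ is large on $\Omega_w$. The quotient of this kernel by $K(C)$ is soluble by (F2), and $S$ is perfect, so $K(C)$ is large on $\Omega_w$. Likewise it is large on $\Omega_{w'}$.

By transitivity on forks or inverted forks, $G_{w,w'}$ is transitive on $\Omega_w\times\Omega_{w'}$. It contains $K(C)$, so Lemma \ref{product} applies to it. It also fixes the common neighbour of $w$ and $w'$ in $C$, so $G_{w,w'}/K(C)$ is soluble. The claim follows since $S\times S$ is perfect.

\medskip
Now consider a sequence $C_0,w_1,C_1,\dots,w_k,C_k$ with $k\geq 1$, in which $C_{i-1}$ and $C_i$ are the two blocks containing $w_i$, and $w_i\neq w_{i+1}$. Let $K[i,j]$ be the pointwise stabilizer of $C_i\cup\dots\cup C_j$. For $i<j$ the group $K[i+1,j]$ preserves $C_i$, so $K[i,j]$ is normal in it.

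\medskip\noindent{\bf Claim 2}: $K[0,k-1]$ is large on $\Omega(C_k,w_k)$.

We use induction on $k$, the case $k=1$ being contained in Claim 1. Let $k\ge2$, and put
\[
C=C_{k-1},\quad u=w_{k-1},\quad w=w_k,\qquad U=K[0,k-2],\quad E=K[1,k-1],\quad F=K[0,k-1].
\]

First, $U$ moves $w$. By duality we may regard $u$ as a point of the plane $C$. By induction $U$ is transitive on the lines through $u$. Any subgroup of $G_u$ with this property fixes no line through $u$ and no point other than $u$, and hence at most one line. Thus it fixes at most one vertex of $C$ besides $u$. Now $U$ is subnormal in $G_u$. If it fixed $w$, then so would each successive term of a subnormal series from $U$ to $G_u$. But $G_u$ fixes no vertex of $C$ besides $u$, since it induces at least a point stabilizer of $\mathrm{PSL}_3(q)$.

Choose $r\in U$ with $w'=rw\neq w$. As $r$ preserves each of $C_0,\dots,C_{k-1}$, it normalizes $E$ and $F$. By induction $E$ is large on $\Omega_w$, and so also on $\Omega_{w'}$. Let $\bar E$ and $\bar K$ be the groups induced by $E$ and $K(C)$ on $\Omega_w\times\Omega_{w'}$. Then $\bar E$ is subnormal in $\bar K$, and $S\times S\le\bar K$ by Claim 1. Since $[S\times1,\bar E]=S\times1$, descending a subnormal series from $\bar K$ to $\bar E$ shows that $S\times 1\le\bar E$. The same holds for $1\times S$, so $S\times S\le\bar E$.

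Suppose that $F$ is not large on $\Omega_w$. Being normal in $E$, it is then trivial on $\Omega_w$ by (F1), and conjugating by $r$ shows that it is trivial on $\Omega_{w'}$. So $\bar E$ is a quotient of $E/F$. But $E/F$ acts faithfully on $C_0$ and fixes $w_1$, so by (F2) it has no section isomorphic to $S\times S$. This proves Claim 2.

\medskip
In particular $K[0,k-1]$ moves a vertex of $C_k$, so $C_k\neq C_0$. If a cycle of $D$ had edges in more than one block, then cutting it where the block changes would give a sequence as above with $C_k=C_0$. So every cycle lies in a block.
\end{proof}

\subsection{Further examples}

For other $\Delta$ there can be many graphs with $\cZ=\Z$. We obtain them from covers of the graphs of Diestel and Leader \cite{DL}. Covers were used in this subject in \cite{CPW} and \cite{Chen}.

\begin{theorem}\label{flexible}
Let $\Delta$ be either the $24$-cycle, or the tree whose lower and upper vertices have valencies $m$ and $n$, where $2\le m,n\le\aleph_0$. Then there are $2^{\aleph_0}$ pairwise non-isomorphic graphs of local type $(\Z,\Delta)$.
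\end{theorem}
\begin{proof}
For the $24$-cycle put $m=n=2$. Let $T_1$ and $T_2$ be trees with levels indexed by $\Z$. In $T_1$ each vertex has one neighbour on the level below and $m$ on the level above, and in $T_2$ each has one above and $n$ below. The Diestel--Leader graph $B$ consists of the pairs $(a,b)\in T_1\times T_2$ with $a$ and $b$ on the same level, two pairs being adjacent if they are adjacent in both coordinates. It is connected, and we orient it by the levels. Let $G$ consist of the pairs of automorphisms of $T_1$ and $T_2$ which shift levels by the same amount. Upward paths from $(a,b)$ correspond to upward paths from $a$ in $T_1$, and downward paths to downward paths from $b$ in $T_2$. So $G$ is transitive on the $Y$-configurations of each kind, even with their branches ordered.

Let $h\ge1$. Take $a,a'\in T_1$ on level $i+h$ whose downward paths first meet at a vertex $a_0$ on level $i$. Take $b,b'\in T_2$ on level $i$ whose upward paths first meet at a vertex $b_0$ on level $i+h$. The four upward paths from $(a_0,b)$ and $(a_0,b')$ to $(a,b_0)$ and $(a',b_0)$ form a cycle of $B$, which we call an \emph{$h$-square}.

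For a set $R$ of positive integers, let $\mathcal R$ be the set of closed walks which go six times round an $h$-square with $h\in R$, from any starting vertex and in either direction. Let $D_R$ be the connected cover of $B$ corresponding to the normal subgroup of $\pi_1(B)$ generated by these walks. As $G$ preserves $\mathcal R$, its members lift to $D_R$. The group of all lifts includes the covering transformations, which are transitive on each fibre, so it is transitive on the $Y$-configurations of each kind in $D_R$. In particular $D_R$ is highly arc-transitive.

View $\mathcal R$ as a set of words in the free group on the arcs of $B$. If two members have a common initial segment which includes a whole circuit of one of them, they are equal. So $\mathcal R$ is a symmetrized set satisfying the small cancellation condition $C'(1/6)$. By Greendlinger's lemma \cite[Chapter V, Theorem 4.4]{LS}, every non-trivial reduced word in its normal closure contains more than half of a member of $\mathcal R$ as a subword. We therefore have the following.
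\begin{itemize}
\item[$(\dagger)$] Every non-trivial closed non-backtracking walk in $D_R$ has, for some $h\in R$, a subwalk of length greater than $12h$ whose changes of direction occur exactly $h$ steps apart.
\end{itemize}

In particular no cycle of $D_R$ has four or fewer changes of direction. So directed paths between given vertices are unique, and descendant and ancestor sets induce trees. If two vertices have common descendants, then each of these descends from a \emph{nearest} one, meaning one which is not a descendant of any other. Two distinct nearest ones would give a cycle with at most four changes of direction. Hence Theorem \ref{GT15} applies, and gives a graph $M_R$ with $D(M_R)\cong D_R$.

Members of $\mathcal R$ lift to closed walks. Together with $(\dagger)$, this shows that $h\in R$ if and only if $D_R$ has a non-trivial closed non-backtracking walk which changes direction exactly every $h$ steps. So $M_R$ determines $R$.

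Each block of $D_R$ lies between two consecutive levels, and has valencies $m$ and $n$. If $1\notin R$, it is a tree by $(\dagger)$. If $1\in R$ and $m=n=2$, it is a connected cover of a $1$-square. The degree of this cover divides $6$, and exceeds $3$ by $(\dagger)$, so the block is a $24$-cycle. In each case there are $2^{\aleph_0}$ choices for $R$.
\end{proof}

Taking $\Delta$ to be a tree in Theorems \ref{main} and \ref{flexible}, and including the dense cases, we extend \cite[Corollary 3.17]{GT} to all infinite chain intervals and all ramification orders.

\begin{corollary}
For every $\cZ$ in $(*)$ and all $2\le m,n\le\aleph_0$, there are $2^{\aleph_0}$ pairwise non-isomorphic countable connected locally $2$-arc-transitive bipartite graphs with interval $1+\cZ+1$, upward ramification order $m$ and downward ramification order $n$.
\end{corollary}

\subsection{Conclusions}

Among the chains in $(*)$, $\Z$ is the only one for which a local type can determine the graph. For every other chain, classifying the graphs of any single local type is as hard as classifying all countable graphs.

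For $\cZ=\Z$ the answer depends on $\Delta$, even when $\Delta$ is finite. There is one graph for $\mathrm{PG}(2,q)$ with $q\geq 4$, and there are $2^{\aleph_0}$ for the $24$-cycle. We have not determined exactly which $\Delta$ give uniqueness. In particular the proof of Theorem \ref{rigid} does not cover $q=2$ or $3$, where $\mathrm{PSL}_2(q)$ is soluble.

\end{document}
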